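\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Chern-Simons-Higgs at the critical regularity]{Global well-posedness at the critical regularity for the equivariant Chern-Simons-Higgs system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Chern-Simons-Higgs system in $2+1$ dimensions is globally well-posed for equivariant data in the scaling-critical space $H^{1/2}\times H^{-1/2}$. The data may have any size and any winding number. The potential may be any sextic with positive leading coefficient, for instance the self-dual one. The proof combines local energy estimates with a pointwise bound for the electric field, the energy flux through light cones, and a Morawetz estimate with a moving length scale.
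\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent The Chern-Simons-Higgs system couples a field $\phi:\R^{1+2}\to{\mathbb C}$ to real gauge potentials $A_0,A_1,A_2$. With $D_\mu=\partial_\mu-iA_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ it reads
\begin{gather}
\label{1}
F_{12}=2\im(\bar\phi D_0\phi),\quad F_{01}=-2\im(\bar\phi D_2\phi),\quad F_{02}=2\im(\bar\phi D_1\phi),\\
\label{2}
D_0^2\phi-D_1^2\phi-D_2^2\phi=-\phi V'(|\phi|^2).
\end{gather}
We prescribe $\Phi=(\phi,D_0\phi)$ at $t=0$, and we assume
$$V(|\phi|^2)=c_1|\phi|^2+c_2|\phi|^4+c_3|\phi|^6,\qquad c_1,c_2\in\R,\quad c_3>0.$$
This includes the self-dual potential $|\phi|^2(1-|\phi|^2)^2$ of Hong, Kim and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}. Regular solutions conserve the energy
$$E=\int_{\R^2}\Big(\sum_{\mu=0}^2|D_\mu\phi|^2+V(|\phi|^2)\Big)dx .$$
The system is gauge invariant. Apart from the terms with $c_1$ and $c_2$, it is also invariant under
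\begin{equation}
\label{scal}
(\phi,A_\mu)(t,x)\mapsto (N^{-\frac12}\phi,N^{-1}A_\mu)(t/N,x/N).
\end{equation}
The critical regularity for $\Phi\in H^s\times H^{s-1}$ is therefore $s=\frac12$, half a derivative below the energy.

Chae and Choe \cite{CC} constructed global solutions for $s=2$, and Huh \cite{H} studied the problem in the Coulomb, Lorenz and temporal gauges. Global well-posedness for $s=1$ is due to Selberg and Tesfahun \cite{ST} in Lorenz gauge, to Oh \cite{O} in Coulomb gauge and to Pecher \cite{P} in temporal gauge. Local well-posedness for $s>\frac34$ was proved by Huh and Oh \cite{HO} and by Oh \cite{O}, who asked whether scaling can be approached. Pecher \cite{P1} approached it, locally in time, in Fourier-Lebesgue spaces. None of these results needs a symmetry assumption. In Sobolev spaces they stop a quarter of a derivative above scaling in the local theory, and half a derivative above it in the global theory.

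We close both gaps, including the endpoint $s=\frac12$, for equivariant data $\phi=e^{im\theta}u(r)$, $m\in{\mathbb Z}$. This is the symmetry class of the rotationally symmetric vortices. We do not settle the problem without symmetry, and we make no claim about scattering.

The closest earlier results are those of Dodson on the radial cubic wave equation in $\R^3$, for $s>\frac12$ \cite{D1} and for $s=\frac12$ \cite{D2}, and of Liu and Smith \cite{LS} on the equivariant Chern-Simons-Schr\"odinger equation. In \cite{LS} the critical norm is conserved, which is not the case here. As in the $I$-method \cite{CKSTT}, we control the energy of the low frequencies. As in \cite{D1}, we control the high frequencies in local energy norms on long time intervals. There are three further difficulties.

First, the low frequencies carry a large charge, so their gauge potential is of long range and is not a perturbation. We keep it in the linear operator, as is done for long range coefficients in \cite{MT}, so that only its derivatives have to be estimated. The main point is that the radial electric field is pointwise bounded by $E/r$.

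Second, this bound misses integrability by a logarithm, which cannot be afforded at $s=\frac12$. We gain a power of $r$ from the flux of energy through light cones.

Third, the Morawetz identity in the plane contains a term of the wrong sign, and the gauge field can cancel the centrifugal term that would absorb it. We use a multiplier whose length scale follows the concentration of the energy. Multipliers with time dependent scales go back to Nakanishi \cite{N} and Dodson \cite{D3}.

We fix $m$ and $V$, and all constants may depend on them. We write $r=|x|$, $B_R=\{r<R\}$, $\rr=(1+r^2)^{1/2}$ and $\omega(y)=\min(y,1/y)$, and $e_r,e_\theta$ is the polar frame. For a time interval $I$ starting at $0$ we put $\Omega_R=I\times\{R\le r<2R\}$, and $\iint$ is the integral over $I\times\R^2$. Frequencies $\lambda,\mu,N$ are dyadic, and so is $R$ in sums. The multiplier $P_{\le\lambda}$ has a smooth radial symbol, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. We set $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, $\varphi=\rr^{-100}$ and $\varphi_\lambda(x)=\lambda^2\varphi(\lambda x)$.

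Let $\HH^s$ be the space of pairs in $H^s(\R^2)\times H^{s-1}(\R^2)$ that are multiplied by $e^{im\theta}$ under the rotation by $\theta$. For $\Phi=(\phi,\psi)$ put
$$\phi_\lambda=P_\lambda\phi,\qquad\psi_\lambda=P_\lambda\psi,\qquad g_\lambda=\varphi_\lambda*(|\phi_\lambda|+\lambda^{-1}|\psi_\lambda|).$$
We use the local energy norms
$$[g]_\lambda=\lambda^{\frac12}\sup_{R\ge1/\lambda}R^{-\frac12}\|g\|_{L^2(I\times B_R)},\qquad \|g\|_\lambda=\lambda^{\frac12}\|g\|_{L^\infty_tL^2_x}+[g]_\lambda,$$
$$[\Phi]_S^2=\sum_{\lambda\ge1}[g_\lambda]_\lambda^2,\qquad \|\Phi\|_S^2=\sum_{\lambda\ge1}\|g_\lambda\|_\lambda^2 .$$
In these two sums, and in Section 3, $P_1$ stands for $P_{\le1}$. Finally $S(I)$ is the space of $\Phi\in C^0(I,\HH^{1/2})$ with $\|\Phi\|_S<\infty$. We work in Coulomb gauge, where $A_\mu$ is determined by $\Phi$, and a solution means a solution of (\ref{sys}), (\ref{pot}) below.

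\begin{theorem}
\label{T1}
For every $D\ge1$ there is $\epsilon>0$, and for every $N$ there is $T=T(D,N)>0$, with the following property. If $\Phi_0\in\HH^{1/2}$ satisfies
$$\|\Phi_0\|_{\HH^{1/2}}\le D,\qquad\|(1-P_{\le N})\Phi_0\|_{\HH^{1/2}}\le\epsilon,$$
then there is a unique solution $\Phi\in S([0,T])$ with $\Phi(0)=\Phi_0$. Any two such solutions satisfy $\|\Phi-\tilde\Phi\|_S\lesssim\|\Phi_0-\tilde\Phi_0\|_{\HH^{1/2}}$.
\end{theorem}

\begin{theorem}
\label{T2}
For every $\Phi_0\in\HH^{1/2}$ the solution exists for all times. For every $T<\infty$ the map $\Phi_0\mapsto\Phi$ is locally Lipschitz from $\HH^{1/2}$ to $S([0,T])$, and likewise for negative times.
\end{theorem}

\begin{Cor}
\label{C}
(a) If $\frac12<s<1$, the flow preserves $\HH^s$ and is continuous from $\HH^s$ to $C^0([-T,T],\HH^s)$.

(b) If the gauge is normalized by $A_0(t,0)=0$, the solution in the cone $\{r+|t|<R\}$ depends only on the data in $B_R$. Consequently all equivariant data in $H^{1/2}_{loc}\times H^{-1/2}_{loc}$ generate a global solution.
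\end{Cor}

\noindent{\bf Remark:} 1. Part (b) needs no condition at infinity. It covers the topological boundary condition $|\phi|\to1$ of the self-dual model.\\
2. For $c_1=c_2=0$, real solutions have $A_\mu=0$ and solve the quintic wave equation, for which norm inflation below $s=\frac12$ is known \cite{CCT}.

\section{Reformulation of the problem and linear estimates}

As in \cite{O} we take $\psi=D_0\phi$ as the second unknown. For equivariant fields in Coulomb gauge we have $A=(A_1,A_2)=(a/r)e_\theta$, and $a$, $A_0$ are radial. The system (\ref{1}), (\ref{2}) becomes
\begin{gather}
\label{sys}
D_0\phi=\psi,\qquad D_0\psi=\Delta\phi-U\phi-V'(|\phi|^2)\phi,\qquad U=\frac{a^2-2ma}{r^2},\\
\label{pot}
a=\frac1\pi\int_{B_r}\im(\bar\phi\psi)\,dx,\qquad A_0=-2\int_r^\infty\frac{m-a}{s}|\phi|^2\,ds,\\
\label{at}
\partial_ta=2r\im(\bar\phi\,\partial_r\phi).
\end{gather}
Equation (\ref{at}) follows from the others by conservation of charge. Conjugating the radial profiles and reversing time is a symmetry, so we only consider $t\ge0$.

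We quote the following result of Oh \cite{O}, whose normalization differs from ours by a constant factor in $\phi$ and a reflection. \emph{If $V$ is a polynomial with $V(0)=0$ and $V(y)\ge-Cy$ for $y\ge0$, then Coulomb gauge data with $\Phi_0\in H^1\times L^2$ have a unique global solution. Its energy is conserved, and higher regularity persists.} By uniqueness, equivariance is preserved. We call the solutions with data in $\bigcap_s\HH^s$ \emph{smooth}.

A radial function $g\ge0$ is called \emph{$\lambda$-tempered} if
$$g(t,y)\le C\langle\lambda(x-y)\rangle^Cg(t,x)$$
with a fixed large constant $C$. Then $|k|*g\lesssim g$ for every Schwartz kernel $k$ at scale $1/\lambda$, and $g$ is also $\mu$-tempered for $\mu\gtrsim\lambda$. The functions $g_\lambda$ are $\lambda$-tempered, and they dominate $\phi_\lambda$, $\lambda^{-1}\nabla\phi_\lambda$ and $\lambda^{-1}\psi_\lambda$. Convolution with $\varphi_\lambda$ is bounded for $[\cdot]_\lambda$. We write $f\preceq_\lambda\FF$ if $\int|f|g\,dx\lesssim\int\FF g\,dx$ at each time for all $\lambda$-tempered $g$.

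\begin{lemma}
\label{L1}
If $g$ is $\lambda$-tempered and $2\le q\le\infty$, then
$$\|g\|_{L^q(\Omega_R)}\lesssim R^{\frac3q-\frac12}(\lambda R)^{\frac12-\frac1q}\langle\lambda R\rangle^{-\frac12}[g]_\lambda^{\frac2q}\|g\|_\lambda^{1-\frac2q}.$$
In particular $\|g\|_{L^6(\Omega_R)}\lesssim\omega(\lambda R)^{1/6}\|g\|_\lambda$ and $\|g\|_{L^2(\Omega_R)}\lesssim(R/\lambda)^{1/2}[g]_\lambda$.
\end{lemma}

\begin{proof}
For $|x|\sim R$, $g(t,x)^2$ is comparable to the mean of $g^2$ over $\{||y|-|x||\le1/\lambda\}$, a set of area $\sim\lambda^{-2}\langle\lambda R\rangle$. This gives the case $q=\infty$, and the case $q=2$ if $\lambda R\le1$. For $q=2$ and $\lambda R\ge1$ use the definition of $[g]_\lambda$. Now interpolate.
\end{proof}

With $\Phi$ we associate
\begin{equation}
\label{GQ}
G_0=\sum_\lambda g_\lambda,\qquad Q=\sum_\lambda\lambda g_\lambda^2,\qquad b=\int_{B_r}Q\,dx .
\end{equation}
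We have $b\le\|\Phi\|_S^2$ and $\int_Ib(t,2R)\,dt\lesssim R[\Phi]_S^2$. Hence for $2\le q<\infty$
\begin{equation}
\label{b}
\|(b/r)^{\frac12}\|_{L^q(\Omega_R)}\lesssim R^{\frac3q-\frac12}[\Phi]_S^{\frac2q}\|\Phi\|_S^{1-\frac2q}.
\end{equation}
The charge density is defined through the decomposition
\begin{equation}
\label{dec}
\bar\phi\psi=\dv{\mathcal G}+{\mathcal K},\qquad|{\mathcal G}|\lesssim G_0^2,\qquad|{\mathcal K}|\lesssim Q .
\end{equation}
To obtain it, put $\bar\phi_\lambda\psi_\mu$ into ${\mathcal K}$ if $\mu\le\lambda$. If $\mu>\lambda$, write
$$\bar\phi_\lambda\psi_\mu=\dv(\bar\phi_\lambda\nabla\Delta^{-1}\psi_\mu)-\nabla\bar\phi_\lambda\cdot\nabla\Delta^{-1}\psi_\mu.$$
Then use $\sum\min(\lambda,\mu)g_\lambda g_\mu\lesssim Q$. If the two factors come from different pairs $\Phi,\tilde\Phi$, the bounds are $G_0\tilde G_0$ and $(Q\tilde Q)^{1/2}$.

\begin{lemma}
\label{L2}
Let ${\mathcal P}$ be one of $P_\lambda$, $P_{\le\lambda}$, $\lambda^{-1}\nabla P_\lambda$, $\lambda^{-1}\nabla P_{\le\lambda}$. Then ${\mathcal P}f\preceq_\lambda|f|$. Assume that $|u|\le\tilde g$ with a $\mu$-tempered $\tilde g$. If $\mu>8\lambda$, assume also that $\hat u$ is supported in $\{\mu/2\le|\xi|\le2\mu\}$. Then for any function $w$
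$$[{\mathcal P},w]u\preceq_\lambda\max(\lambda,\mu)^{-1}|\nabla w|\,\tilde g .$$
\end{lemma}

\begin{proof}
Let $k$ be the kernel of ${\mathcal P}$. The first statement follows from $|k|*g\lesssim g$. If $\mu\le8\lambda$, then
$$|[{\mathcal P},w]u|(x)\le\int_0^1\!\!\int|k(y)|\,|y|\,|\nabla w(x-sy)|\,\tilde g(x-y)\,dy\,ds .$$
Multiply by $g(x)$ and move both $g$ and $\tilde g$ to the point $x-sy$, which costs a power of $\langle\lambda y\rangle$. If $\mu>8\lambda$, then ${\mathcal P}u=0$ and only frequencies $\sim\mu$ of $w$ contribute. So $w$ may be replaced by $\mu^{-1}\tilde k*\nabla w$ with a Schwartz kernel $\tilde k$ at scale $1/\mu$. It remains to note that $g\tilde g$ is $\mu$-tempered.
\end{proof}

\begin{lemma}
\label{L3}
Let $v,p$ be regular equivariant functions and let $X,Y\ge0$ be radial. Put $e=|p|^2+|v_r|^2+X+Y$, $j=2\re(\bar pv_r)$ and $k=\re(\bar vp)$, and assume
\begin{align*}
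\partial_tj&=\partial_r(|p|^2+|v_r|^2-X-Y)+\tfrac2r(|v_r|^2-X)+\RR_1,\\
\partial_tk&=|p|^2-|v_r|^2-X-3Y+\tfrac12\Delta|v|^2+\RR_2 .
\end{align*}
Let $\rho(t)>0$ satisfy $|\rho'|\le\frac18$. Fix a smooth concave $\chi$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$, and put $\beta=\chi(r/\rho)$, $\gamma=\frac12\beta_r+\beta/r$. Then
\begin{align*}
\iint\Big(\frac{1_{r\le\rho}}{\rho}e+\frac{Y}{\rho+r}\Big)\lesssim{}&\sup_t\int\Big(e+\frac{|v|^2}{(\rho+r)^2}\Big)dx+\iint\frac{|v|^2}{(\rho+r)^3}\\
&+\Big|\iint(\beta\RR_1+\gamma\RR_2)\Big| .
\end{align*}
\end{lemma}

\begin{proof}
An integration by parts gives
\begin{align*}
-\frac d{dt}\int(\beta j+\gamma k)\,dx=\int\Big(&\tfrac12\beta_r|p|^2+\tfrac32\beta_r|v_r|^2+\big(\tfrac{2\beta}r-\tfrac12\beta_r\big)X+\big(\tfrac{2\beta}r+\tfrac12\beta_r\big)Y\\
&-\tfrac12\Delta\gamma\,|v|^2-\beta_tj-\gamma_tk-\beta\RR_1-\gamma\RR_2\Big)dx .
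\end{align*}
Since $0\le\beta_r\le\beta/r$, the first line is at least $\frac12\beta_re+(\beta/r)Y$. We have $\gamma\sim\beta/r\sim(\rho+r)^{-1}$, $|\Delta\gamma|\lesssim(\rho+r)^{-3}$ and $|\beta_tj|\le\frac14\beta_re$. As $\chi'\ge0$ is smooth, $|\chi''|^2\lesssim\chi'$. Therefore $|\gamma_t|^2\lesssim\beta_r(\rho+r)^{-3}$, and so
$$|\gamma_tk|\le\tfrac18\beta_r|p|^2+C(\rho+r)^{-3}|v|^2.$$
Integrate in time.
\end{proof}

\begin{lemma}
\label{L4}
There is $c>0$ with the following property. Let $u,p$ be equivariant with Fourier support in $\{\lambda/2\le|\xi|\le2\lambda\}$. Let $A_0,U$ be real and radial with $|U|\le c\lambda^2$, and assume
$$D_0u=p+f_0,\qquad D_0\nabla u=\nabla p+f_1,\qquad D_0p=\Delta u-Uu+f_2 .$$
Then $g=\varphi_\lambda*(|u|+\lambda^{-1}|p|)$ satisfies
$$\|g\|_\lambda^2\lesssim\lambda\|g(0)\|_{L^2}^2+\iint\big(\lambda|f_0|+|f_1|+|f_2|+\lambda^{-1}|\nabla_{t,x}U|g\big)g .$$
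If $\lambda=1$, $|I|\le1$ and $U=0$, the same holds for Fourier support in $\{|\xi|\le2\}$.
\end{lemma}

\begin{proof}
Call the right hand side $M$. The real function $A_0$ drops out of all quadratic identities. Differentiating $\int(|p|^2+|\nabla u|^2+U|u|^2)dx$ gives $\lambda\|g\|^2_{L^\infty L^2}\lesssim M$.

The hypotheses of Lemma \ref{L3} hold with $v=u$, $X=m^2|u|^2/r^2$, $Y=0$ and
$$\RR_1=-U\partial_r|u|^2+2\re(\bar f_2u_r+\bar pf_1\cdot e_r),\qquad\RR_2=-U|u|^2+\re(\bar f_0p+\bar uf_2).$$
The terms with $U$ contribute $\iint(\beta U_r+\frac12\beta_rU)|u|^2$. For constant $\rho\ge K/\lambda$, $K\ge1$, we obtain
$$\frac1{\lambda\rho}\int_I\int_{B_\rho}(|p|^2+|\nabla u|^2)\,dx\,dt\lesssim M+(K^{-2}+c)[g]_\lambda^2 .$$
The frequency localization gives $[g]_\lambda\lesssim\lambda^{-1}\big[|p|+|\nabla u|\big]_\lambda$. Hence $[g]_\lambda^2\lesssim KM+(K^{-1}+Kc)[g]_\lambda^2$. Choose $K$ large and then $c$ small.

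For the last statement, differentiate $\int(|p|^2+|\nabla u|^2+|u|^2)dx$ and use $[g]_1\le\|g\|_{L^\infty L^2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $I=[0,T]$ with $T\le1$, let $\|\Phi\|_S\lesssim D$ and $[\Phi]_S\le y\le1$, and put $G=G_0+(b/r)^{1/2}$.

\claim{1} $\|G\|_{L^3(\Omega_R)}\lesssim_DR^{1/2}y^{2/3}$, $\|G\|_{L^6(\Omega_R)}\lesssim_Dy^{1/3}$, and
$$\sum_R\|G_0\|_{L^6(\Omega_R)}^2\lesssim_Dy^{2/3},\qquad|m|\,\|\phi/r\|_{L^2_{t,x}}\lesssim y .$$

For $2<q<\infty$ the bound in Lemma \ref{L1} decays like a power of $\omega(\lambda R)$. So the first three estimates follow from this lemma, (\ref{b}), and Young's inequality for sequences. If $m\neq0$, then $\phi_\lambda(t,0)=0$, whence $|\phi_\lambda|\lesssim\min(1,\lambda r)g_\lambda$. Thus $\|\phi_\lambda/r\|_{L^2(\Omega_R)}\lesssim\omega(\lambda R)^{1/2}[g_\lambda]_\lambda$, and the last estimate follows in the same way.

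\claim{2} With ${\mathcal Y}=|U|+|\nabla A_0|+|\phi|^4$ we have
$$\sup_R\|{\mathcal Y}\|_{L^{3/2}(\Omega_R)}\lesssim_Dy^{4/3},\qquad\|A_0\|_{L^1_tL^\infty_x}\lesssim_Dy^2 .$$

By (\ref{dec}) and the divergence theorem, $|a|\lesssim rG_0^2+b\lesssim rG^2$. Hence ${\mathcal Y}\lesssim|m|G^2/r+G^4$, and Claim 1 gives the first bound. Moreover
$$\|A_0\|_{L^1L^\infty}\lesssim\iint\frac{|m-a|}{r^2}|\phi|^2\lesssim|m|\,\|\phi/r\|_{L^2}^2+\sum_RR^{-1}\|G\|_{L^3(\Omega_R)}^2\|G_0\|_{L^6(\Omega_R)}^2 .$$

\claim{3} Let ${\mathcal D}(\Phi)=(u,p)$ have zero data and solve
$$\partial_tu=p+iA_0\phi,\qquad\partial_tp=\Delta u+iA_0\psi-U\phi-V'(|\phi|^2)\phi .$$
If $\Phi$ and $\tilde\Phi$ both satisfy the bounds above, then
$$\|{\mathcal D}(\Phi)\|_S\lesssim_Dy^{5/3}+T,\qquad\|{\mathcal D}(\Phi)-{\mathcal D}(\tilde\Phi)\|_S\lesssim_D(y+T)\|\Phi-\tilde\Phi\|_S .$$

We apply Lemma \ref{L4} for the flat operator to each dyadic piece, so we have to test the sources against a $\lambda$-tempered $g$ with $\|g\|_\lambda\le1$. Write $P_\lambda(A_0\phi)=A_0\phi_\lambda+[P_\lambda,A_0]\phi$, and do the same for $\nabla P_\lambda(A_0\phi)$ and $P_\lambda(A_0\psi)$. The terms without a commutator contribute $\|A_0\|_{L^1L^\infty}\|g_\lambda\|_\lambda$. By Lemma \ref{L2},
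$$\lambda|[P_\lambda,A_0]\phi|+|[\nabla P_\lambda,A_0]\phi|+|[P_\lambda,A_0]\psi|+|P_\lambda(U\phi)|+|P_\lambda(|\phi|^4\phi)|\preceq_\lambda{\mathcal Y}G_0 .$$
H\"older's inequality and Lemma \ref{L1} give
$$\iint{\mathcal Y}G_0\,g\lesssim_Dy^{4/3}\sum_R\omega(\lambda R)^{1/6}\|G_0\|_{L^6(\Omega_R)} .$$
The right hand side has $\ell^2_\lambda$-norm $\lesssim_Dy^{5/3}$. The terms with $c_1,c_2$ are $O(TD^3)$ in $L^1_tH^{-1/2}_x$, because $H^{1/2}\subset L^4$. This proves the first estimate.

All the expressions are multilinear, and we have estimated each factor separately. In a difference, one factor is measured by $\|\Phi-\tilde\Phi\|_S$. In the terms without $c_1,c_2$ the other factors still contribute at least one power of $y$. This proves the second estimate.

\medskip
By Lemma \ref{L4} the free wave $\Phi_{free}$ with data $\Phi_0$ satisfies $\|\Phi_{free}\|_S\le C_0D$. Since $[g]_\lambda\le\lambda T^{1/2}\|g\|_{L^\infty L^2}$, it also satisfies $[\Phi_{free}]_S\lesssim\epsilon+(NT)^{1/2}D$. Choose $y$ small depending on $D$, then $\epsilon$, and then $T$. By Claim 3, the map $\Phi\mapsto\Phi_{free}+{\mathcal D}(\Phi)$ is a contraction on $\{\|\Phi\|_S\le2C_0D,\ [\Phi]_S\le y\}$, and its fixed point is a Lipschitz function of $\Phi_0$.

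For any $\Phi\in S(I)$, the seminorm $[\Phi]_S$ taken over a subinterval tends to zero with the length of that subinterval, by dominated convergence. So Claim 3 also gives uniqueness in $S(I)$. Smooth solutions belong to $S(I)$, so they coincide with the solutions constructed here, and every solution is a limit of smooth ones. \qed

\section{Proof of Theorem \ref{T2}}

We rescale a smooth solution by (\ref{scal}) with a large $N$. This replaces $V'(|\phi|^2)\phi$ by
$$3c_3|\phi|^4\phi+f_*,\qquad f_*=(c_1N^{-2}+2c_2N^{-1}|\phi|^2)\phi .$$
Let $\kappa=\frac1{32}$. From now on $\lambda$ ranges over the dyadic numbers $\lambda>\kappa$, also in (\ref{GQ}), and every $P_\lambda$ localizes to an annulus. Put $P=P_{\le1}$ and
$$(v,p)=P\Phi,\qquad(z,\zeta)=P_{\le\kappa}\Phi,\qquad A^\flat=P_{\le4\kappa}A=\frac\alpha re_\theta,\qquad n=\frac{m-\alpha}r .$$
Here we use that the radial and angular parts of a rotation invariant vector field are its even and odd parts under a reflection. They are therefore preserved by radial multipliers. We define $\tilde z,\tilde\zeta,\tilde A^\flat,\tilde\alpha,\tilde n$ in the same way with $\kappa^2$ in place of $\kappa$. The energy density of the low frequencies is
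$$e=|p|^2+|v_r|^2+n^2|v|^2+c_3|v|^6=|p|^2+|(\nabla-iA^\flat)v|^2+c_3|v|^6 .$$

Theorem \ref{T2} reduces to the following estimate.

\begin{prop}
\label{P}
There are $T_0,\vartheta,\delta_0\in(0,1)$, depending only on $m$ and $V$, with the following property. Let $\delta\le\delta_0$ and $N\ge1$, and let a smooth solution of the rescaled system satisfy
$$\int(e+Q)(0)\,dx\le\vartheta\delta^2,\qquad\|\phi(0)\|_{L^2}\le N\delta .$$
Then $\int(e+Q)(t)\,dx\lesssim\delta^2$ and $\|\phi(t)\|_{L^2}\lesssim N\delta$ for $0\le t\le NT_0$.
\end{prop}

\begin{proof}
We use the majorants
$$H=(\varphi*Q)^{\frac12},\qquad G=G_0+H+1_{r\le1}(b/r)^{\frac12},$$
$$\Theta=\big(\varphi*(e+|\nabla v|^2+Q)\big)^{\frac12},\qquad\Xi=|v|+\Theta .$$
Since $e$ and $|\nabla v|^2$ are sums of squares of band-limited functions, $e+|\nabla v|^2\lesssim\Theta^2$. Thus $H$, $\Theta$ and, by the mean value theorem, $\Xi$ are $1$-tempered. We also have
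\begin{gather*}
|z|+|\tilde z|\lesssim\Xi,\qquad|\zeta|+|\tilde\zeta|+|\nabla z|+|z-\tilde z|\lesssim\Theta,\\
|v-z|+|p-\zeta|\lesssim H\le\Theta,\qquad G_0\lesssim Q^{1/2}.
\end{gather*}
The error terms will be measured by
\begin{gather*}
Z_0=(|n|+\Xi^2)\Xi^2+r^{-3}(|\alpha|+|\tilde\alpha|)(|m|+|\alpha|+|\tilde\alpha|),\\
Z_1=(|n|+G^2)G^2,\qquad\FF=Z_0G+Z_1(G_0+\Xi).
\end{gather*}
The slowly decaying part of $Z_0$ is $W=|v|^4+|n||v|^2$. We put
$$Z_*=\rr^{\frac1{20}}\big(\min(1,r)W+\delta\rr^{-\frac{13}{12}}\big),\qquad d_\lambda^2=\|g_\lambda\|_\lambda^2+\delta^{-1}\lambda\iint Z_*g_\lambda^2 .$$
Let $I=[0,T']$ with $T'\le NT_0$, and make the bootstrap assumption
\begin{equation}
\label{boot}
\sup_{t\in I}\int e\,dx\le\delta^2,\qquad\sum_\lambda d_\lambda^2\le\delta^2,\qquad\iint\FF\Theta\le\delta^2 .
\end{equation}
For a smooth solution these quantities are finite and continuous in $T'$. We shall bound each of them by $C(\vartheta+T_0+\delta^{1/3})\delta^2$. Here and below the constants do not depend on $\vartheta,T_0,\delta,N,T'$, so this proves the proposition.

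We first dispose of $f_*$. Since $\frac d{dt}\|\phi\|_{L^2}^2=2\re\int\bar\phi\psi\,dx\lesssim\delta\|\phi\|_{L^2}+\delta^2$, we have $\|\phi\|_{L^2}\lesssim N\delta$ on $I$. Also $\|v\|_{L^6}^3+\|\phi-v\|_{L^4}\lesssim\delta$. Therefore
\begin{equation}
\label{low}
\|f_*\|_{L^1_tH^{-1/2}_x}\lesssim T_0\delta .
\end{equation}

For $R\ge1$ we define the local energy
$$\eta_R(t)=\int(e+Q)\langle r/R\rangle^{-10}dx\lesssim\delta^2,$$
and in pointwise estimates we write $\eta=\eta_{\rr}$.

\claim{4} We have $\int_{B_{2R}}\Theta^2dx\lesssim\eta_R$ and
\begin{gather}
\label{pw1}
\Theta^2\lesssim\eta\rr^{-1},\qquad|\alpha|+|\tilde\alpha|\lesssim\eta^{\frac23}r^2\rr^{-\frac43},\qquad\Xi\lesssim\delta^{\frac12}\rr^{-\frac14},\\
\label{pw2}
Z_0\lesssim\delta r^{-1},\qquad Z_0\lesssim\eta^{\frac23}r^{-1}\rr^{\frac13},\qquad Z_0\lesssim r^{-\frac1{20}}Z_*\ \text{ for }r\ge1 .
\end{gather}
Moreover $\varphi_\lambda*Z_*\lesssim Z_*$ for all $\lambda>\kappa$.

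Let ${\mathcal Q}$ be a multiplier with a fixed smooth symbol supported in $\{|\xi|\le1\}$. In ${\mathcal Q}(\bar\phi\psi)$ a large frequency can only be paired with a comparable one. Hence
$$|{\mathcal Q}(\bar\phi\psi)|\lesssim(\varphi*|v|+H)(\varphi*|p|+H)\lesssim\big(\varphi*(e+Q)\big)^{\frac23}.$$
In the same way
\begin{equation}
\label{cur}
|{\mathcal Q}(\bar\phi\psi)|+|{\mathcal Q}(\bar\phi\nabla\phi)|\lesssim\Xi\Theta .
\end{equation}
We have $\alpha_r/r=2P_{\le4\kappa}\im(\bar\phi\psi)$. So H\"older's inequality gives $|\alpha|\lesssim\eta_R^{2/3}r^2\rr^{-4/3}$ in $B_{2R}$, and the same holds for $\tilde\alpha$. In particular
$$|n|+|\tilde n|\lesssim r^{-1}\rr^{2/3}.$$

Where $|\alpha|\le\frac12$ we have $|m|/r\le2|n|$. In the rest of $B_{2R}$ we have $r\gtrsim1/\eta_R$, and there we use $|v|^2/r^2\le|v|^6+r^{-3}$. Thus $\int_{B_{2R}}|\nabla v|^2dx\lesssim\eta_R$. This implies the integral bound for $\Theta$, and the pointwise bound follows as in Lemma \ref{L1}. It also implies $|m||v|^2\lesssim\int_{B_r}|\nabla v|^2dx\lesssim\eta$. Together with $\Xi\lesssim\Theta^{1/3}$ this gives the second bound in (\ref{pw2}).

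Next, by (\ref{cur}),
\begin{equation}
\label{bv}
r^{-1}\partial_r(rn|v|^2)=-r^{-1}\alpha_r|v|^2+n\,\partial_r|v|^2=O\big(\Xi^3\Theta+|n||v|\Theta\big).
\end{equation}
The right hand side is $O(\Theta^2)$. Integrating from $r$ to infinity gives $r|n||v|^2\lesssim\delta^2$, which is the pointwise bound for the electric field. Similarly $r|v|^4\lesssim\int|v|^3|v_r|\,dx\lesssim\delta^2$. So $W\lesssim\delta^2/r$, and the bound for $\Xi$ follows since $\Xi$ is tempered. Now $Z_0\lesssim W+\delta r^{-1}\rr^{-1/3}$, which proves the rest of (\ref{pw2}).

Finally $Z_*\lesssim\delta$ everywhere and $Z_*\sim\delta$ for $r\le2$. For $r\ge1$,
$$|\nabla W|\lesssim\Xi^3\Theta+|n|\Xi\Theta+W/r\lesssim\delta r^{-13/12},$$
so $|\nabla Z_*|\lesssim\delta r^{1/20-13/12}$. The mean value theorem gives $\varphi_\lambda*Z_*\lesssim Z_*$.

\claim{5} $|A-A^\flat|\lesssim(\Xi+G)G$ and $|A^\flat-\tilde A^\flat|\lesssim\Xi\Theta$.

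The second bound is a case of (\ref{cur}). For the first, put $\chi_r=(1-P_{\le4\kappa})1_{B_r}$. Since $\bar z\zeta$ has frequencies at most $4\kappa$,
$$\pi(a-\alpha)=\int\chi_r\im(\bar\phi\psi-\bar z\zeta)\,dx .$$
As in (\ref{dec}), $\bar\phi\psi-\bar z\zeta=\dv{\mathcal G}+{\mathcal K}$ with $|{\mathcal G}|\lesssim(\Xi+G_0)G_0$ and $|{\mathcal K}|\lesssim\Xi G_0+Q$. Integrating by parts, we get
$$|a-\alpha|\lesssim r(\Xi+G_0)G_0+\int w_r(\Xi Q^{\frac12}+Q)\,dx,\qquad w_r=|\chi_r|+|\nabla P_{\le4\kappa}1_{B_r}| .$$
If $r\ge1$, then $w_r(x)$ decays rapidly in $||x|-r|$. Since $Q$ is radial, the integral is then $\lesssim r(\Xi H+H^2)$. If $r\le1$, then $w_r\lesssim1_{B_r}+r^2\langle x\rangle^{-M}$ for every $M$. The integral is then $\lesssim r\Xi b^{1/2}+b+r^2(\Xi H+H^2)$. Both are $\lesssim r(\Xi+G)G$.

\claim{6} (a) The low frequencies satisfy
\begin{gather*}
D_0v=p+f_0,\qquad D_0\nabla v=\nabla p+2in|v|^2v\,e_r+f_1,\\
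D_0p=v_{rr}+r^{-1}v_r-n^2v-3c_3|v|^4v-Pf_*+f_2,\\
n_t=-2\im(\bar vv_r)+\sigma_r+O(\Theta H),\\
n_r=-r^{-1}n-2\im(\bar vp)+r^{-1}(r\tau)_r+O(\Theta H),
\end{gather*}
where $|f_0|+|nf_0|+|f_1|+|f_2|\preceq_1\FF$ and $|\sigma|+|\tau|\lesssim\Xi H$.

(b) The pair $(\phi_\lambda,\psi_\lambda)$ satisfies the system of Lemma \ref{L4} with the potential $\tilde U=\tilde n^2-m^2/r^2$, and
$$|\tilde U|\lesssim\delta,\qquad|\nabla_{t,x}\tilde U|\lesssim Z_0,\qquad\lambda|f_0|+|f_1|+|f_2+P_\lambda f_*|\preceq_\lambda\FF+Z_0\Theta .$$

Put $U^\flat=n^2-m^2/r^2$, and let $A_0^\flat$ be radial with $\partial_rA_0^\flat=2n|z|^2$. The field $n|z|^2e_\theta$ is the angular part of $\im(\bar z\nabla z)-A^\flat|z|^2$, and $U^\flat z=|A^\flat|^2z+2iA^\flat\cdot\nabla z$. So $A_0^\flat z$, $A_0^\flat\zeta$, $U^\flat z$ and $|z|^4z$ have frequencies at most $18\kappa<1$. Consequently
$$[P,A_0^\flat]z=[P,A_0^\flat]\zeta=[P,U^\flat]z=(1-P)(|z|^4z)=0,\qquad[\nabla P,A_0^\flat]z=2n|z|^2z\,e_r .$$
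We have $U^\flat_t=-2n\alpha_t/r$ and $U^\flat_r=-2n\alpha_r/r-2U^\flat/r$. Hence (\ref{at}) and (\ref{cur}) give $|\nabla_{t,x}U^\flat|\lesssim Z_0$. By Claim 5,
$${\mathcal Y}:=|U-U^\flat|+|\nabla(A_0-A_0^\flat)|\lesssim(|n|+\Xi^2+G^2)(\Xi+G)G .$$
Distinguishing the cases $G\le\Xi$ and $G>\Xi$, we find
$${\mathcal Y}\,\Xi\lesssim\FF,\qquad{\mathcal Y}+|\nabla A_0|+(\Xi+G_0)^4\lesssim Z_0+Z_1,\qquad(Z_0+Z_1)G_0\le\FF .$$

Now apply $P$ and $\nabla P$ to (\ref{sys}). This gives
\begin{align*}
f_0&=i[P,A_0]\phi,\qquad f_1=i[\nabla P,A_0]\phi-2in|v|^2v\,e_r,\\
f_2&=i[P,A_0]\psi-[P,U^\flat]\phi-P\big((U-U^\flat)\phi\big)-3c_3\big(P(|\phi|^4\phi)-|v|^4v\big).
\end{align*}
Insert $\Phi=(z,\zeta)+\sum(\phi_\lambda,\psi_\lambda)$ and use Lemma \ref{L2}. The terms containing some $\phi_\lambda$ or $\psi_\lambda$ are $\preceq_1(Z_0+Z_1)G_0$. In the other terms $A_0^\flat$ and $U^\flat$ drop out by the identities above. What remains of them is $\preceq_1{\mathcal Y}\,\Xi+Z_0H$, where $Z_0H$ comes from replacing $z$ by $v$. The angular component of $f_1$ is $imf_0/r$, so $|nf_0|\lesssim|f_0|+|f_1|$.

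For $n$ we have
$$n_t=-2e_r\cdot P_{\le4\kappa}\im(\bar\phi\nabla\phi),\qquad n_r=-n/r-2P_{\le4\kappa}\im(\bar\phi\psi).$$
We compare these currents, and those of $(v,p)$, with the currents of $(z,\zeta)$. In the differences, the only terms not bounded by $\Theta H$ come from $\bar z\nabla\phi_\lambda$ and $\bar z\psi_\lambda$ with $\lambda\lesssim1$. Up to $O(\Theta H)$ they equal $\nabla(\bar z\phi_\lambda)$ and $\dv(\bar z\nabla\Delta^{-1}\psi_\lambda)$, and they produce $\sigma$ and $\tau$. This proves (a).

For (b), repeat the argument with $P_\lambda$ in place of $P$ and with $\kappa^2$ in place of $\kappa$. The corresponding products of low frequencies are annihilated by $P_\lambda$, since $18\kappa^2<\kappa$. By Claim 5, the last factor $G$ in the bound for ${\mathcal Y}$ becomes $G+\Theta$. There is one further piece $(z-\tilde z,\zeta-\tilde\zeta)=O(\Theta)$. These two changes add $Z_0\Theta$ to the error. The bound for $\tilde U$ follows from (\ref{pw1}).

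\claim{7} There are $\epsilon_\lambda$ with $\sum\epsilon_\lambda^2\lesssim1$ such that every $\lambda$-tempered $g$ satisfies
$$\iint\FF g\lesssim\delta^2\epsilon_\lambda\|g\|_\lambda .$$

We have $\|H\|_1\lesssim\delta$. So Lemma \ref{L1}, (\ref{b}) and (\ref{boot}) give, for $2<q<\infty$,
\begin{equation}
\label{G}
\|G\|_{L^q(\Omega_R)}\lesssim\delta R^{\frac3q-\frac12}\langle R\rangle^{-\frac1q},\qquad\|G\|_{L^2(\Omega_R)}\lesssim\delta R^{\frac12},\qquad\iint_{r\ge1}Z_*G^2\lesssim\delta^3 .
\end{equation}
The last bound uses $\varphi*Z_*\lesssim Z_*$. Since $|n|\lesssim r^{-1}\rr^{2/3}$, we get
$$\|Z_1\|_{L^{3/2}(\Omega_R)}\lesssim\delta^2,\qquad\|Z_1\|_{L^{6/5}(\Omega_R)}\lesssim\delta^2R^{1/2}\langle R\rangle^{-1/6}.$$
With (\ref{pw1}) this yields
\begin{equation}
\label{Z1}
\|Z_1(G_0+\Xi)\|_{L^{6/5}(\Omega_R)}\lesssim\delta^2\|G_0\|_{L^6(\Omega_R)}+\delta^{\frac52}\min(R^{\frac12},R^{\frac1{12}}).
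\end{equation}
Here $\sum_R\|G_0\|^2_{L^6(\Omega_R)}\lesssim\delta^2$, as in Claim 1. Multiply (\ref{Z1}) by $\omega(\lambda R)^{1/6}$ and sum over $R$. The first term gives a sequence of $\ell^2_\lambda$-norm $\lesssim\delta^3$, and the second gives $\delta^{5/2}\lambda^{-1/6}$.

It remains to treat $Z_0G$. For $R\ge1$, (\ref{pw2}) and (\ref{G}) give
$$\iint_{\Omega_R}Z_0Gg\lesssim R^{-\frac1{40}}\delta^{\frac32}(\delta/R)^{\frac12}\|g\|_{L^2(\Omega_R)}\lesssim\delta^2R^{-\frac1{40}}\lambda^{-\frac12}\|g\|_\lambda .$$
For $R<1$ the same integral is $\lesssim\delta^2R^{1/2}\langle\lambda R\rangle^{-1/2}\|g\|_\lambda$. The sum over all $R$ is $\lesssim\delta^2\lambda^{-1/3}\|g\|_\lambda$.

\claim{8} There is $\RR(t)\ge0$ with $\int_I\RR\,dt\lesssim\iint\FF\Theta+T_0\delta^2$ such that $|\frac d{dt}\int e\,dx|\le\RR$. Moreover, along any ray $r=\ell(t)=r_0\pm t>0$,
$$\pm\frac d{dt}\int_{B_{\ell(t)}}e\,dx\ge c\,r\,(n^2|v|^2+|v|^6)\big|_{r=\ell(t)}-\RR .$$

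Put $j=2\re(\bar pv_r)$ and differentiate $e$ by means of Claim 6(a). The terms $\pm4n|v|^2\im(\bar vv_r)$ coming from $D_0\nabla v$ and from $n_t$ cancel. We move the derivative off $\sigma$, using (\ref{bv}), and obtain
$$\partial_te=r^{-1}\partial_r\big(r(j+2n|v|^2\sigma)\big)+O\big(\Theta(|f_0|+|nf_0|+|f_1|+|f_2|+|Pf_*|+Z_0H)\big).$$
The $L^1_x$-norm of the last term is $\lesssim\int\FF\Theta\,dx+\delta\|Pf_*\|_{L^2}$. On the ray we have
$$e\pm(j+2n|v|^2\sigma)\ge\tfrac12n^2|v|^2+c_3|v|^6-C\Xi^4H^2 .$$
Since $\Xi^4H^2$ is tempered, $r\Xi^4H^2\lesssim\int\Xi^4H^2dx\le\int\FF\Theta\,dx$. With (\ref{low}) the claim follows.

By (\ref{boot}) we have $\int\RR\,dt\lesssim\delta^2$, and we record two consequences. Along every ray,
\begin{equation}
\label{flux}
\int(n^2|v|^2+|v|^6)\,r\,dt\lesssim\delta^2 .
\end{equation}
If $t,t'$ lie in an interval $J\subset I$ of length at most $R$, then
\begin{equation}
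\label{stay}
\int_{B_{2R}}e(t')\,dx\ge\int_{B_R}e(t)\,dx-\int_J\RR\,dt .
\end{equation}

\claim{9} For all $R\ge1$ and $y>0$,
$$|\{t\in I:\eta_R(t)>y\}|\lesssim\delta^2(Ry^{-1}+y^{-2}).$$

We have $\eta_R\lesssim\sum_{k\ge0}2^{-10k}\int_{B_{2^kR}}(e+Q)dx$ and $\int_I\int_{B_R}Q\lesssim\delta^2R$. So it suffices to prove the bound for the set $\Sigma=\{t:\int_{B_R}e\,dx>y\}$. Enlarging $R$, we may assume $Ry\ge K$, where $K$ is a large constant to be chosen, and we must then show $|\Sigma|\lesssim\delta^2R/y$. We may also assume that $\Sigma$ is not empty, so that $1/R\le y\le\delta^2$.

Divide $I$ into intervals of length $R$, the last one possibly shorter. Let $M$ be the number of those that meet $\Sigma$, and let $\Sigma'$ be their union. Put
$$\rho(t)=2R+\tfrac18\operatorname{dist}(t,\Sigma'),\qquad\text{so that}\qquad\int_I\rho^{-2}dt\lesssim M/R .$$

By Claim 6(a), the hypotheses of Lemma \ref{L3} hold with $X=n^2|v|^2$ and $Y=c_3|v|^6$. In $\partial_tj$ the terms $\pm4n|v|^2\im(\bar vp)$ coming from $D_0\nabla v$ and from $n_r$ cancel. With $f=f_2-Pf_*$ we are left with
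\begin{align*}
\RR_1&=2\re(\bar fv_r+\bar pf_1\cdot e_r)+2n|v|^2\big(r^{-1}(r\tau)_r+O(\Theta H)\big),\\
\RR_2&=\re(\bar f_0p+\bar vf).
\end{align*}
We move the derivative off $\tau$ and use (\ref{bv}) to get
$$|\tau\,\partial_r(\beta n|v|^2)|\lesssim Z_0H\Big(\Theta+\frac{\Xi}{\rho+r}\Big).$$
Since $|v|\le\rr^{-1/2}+\rr|v|^3$, we have $\Xi/(\rho+r)\lesssim\Theta+g$ with $g=\rr^{-1/2}(\rho+r)^{-1}$. This function is $1$-tempered, with $\|g\|_{L^\infty L^2}\lesssim\delta$ and $[g]_1^2\lesssim M/R$. By (\ref{boot}), (\ref{low}) and Claim 7,
$$\Big|\iint(\beta\RR_1+\gamma\RR_2)\Big|\lesssim\iint\FF(\Theta+g)+T_0\delta^2\lesssim\delta^2+M/R .$$

Young's inequality gives, for any $\varepsilon>0$,
$$\frac{|v|^2}{(\rho+r)^2}\le|v|^6+\frac1{(\rho+r)^3},\qquad\frac{|v|^2}{(\rho+r)^3}\le\frac{\varepsilon|v|^6}{\rho+r}+\frac{C_\varepsilon}{(\rho+r)^4}.$$
Thus the boundary term in Lemma \ref{L3} is $O(\delta^2)$. The term of the wrong sign is absorbed by the left hand side, up to $C\int\rho^{-2}dt$. We conclude that
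$$\frac1R\int_{\Sigma'}\int_{B_{2R}}e\,dx\,dt\lesssim\delta^2+M/R .$$
By (\ref{stay}) the left hand side is at least $(M-1)y-C\delta^2$. So $My\lesssim\delta^2+My/K$. For large $K$ this gives $M\lesssim\delta^2/y$, and $|\Sigma|\le MR$.

\claim{10} $\iint Z_0\Theta g_\lambda\lesssim\delta^{4/3}\lambda^{-1/2}d_\lambda$ and $\iint\FF\Theta\lesssim\delta^{7/3}$.

Claim 9 and $\eta_R\lesssim\delta^2$ imply, for $R\ge1$,
$$\int_{\eta_R>1/R}\eta_R\,dt\lesssim\delta^2R\log(2R),\qquad\int_{\eta_R\le1/R}\eta_R^{\frac73}\,dt\lesssim\delta^{\frac83},\qquad\int_I\eta_R^3\,dt\lesssim\delta^4R .$$
Suppose that $g\ge0$ satisfies $\|g\|_{L^2(\Omega_R)}\le\Lambda R^{1/2}$ for all $R$, and $\iint_{r\ge1}Z_*g^2\le\delta\Lambda^2$. We estimate $\iint_{\Omega_R}Z_0\Theta g$ by means of (\ref{pw1}) and (\ref{pw2}).

Let $R\ge1$. The times with $\eta_R>1/R$ contribute at most
$$CR^{-\frac1{40}}\delta^{\frac12}\Lambda\Big(\frac\delta R\int_{\eta_R>1/R}\eta_R\,dt\Big)^{\frac12}\lesssim\delta^2\Lambda R^{-\frac1{40}}\log(2R).$$
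The other times contribute at most
$$CR^{-\frac23}\Big(\int_{\eta_R\le1/R}\eta_R^{\frac73}\,dt\Big)^{\frac12}\Lambda R^{\frac12}\lesssim\delta^{\frac43}\Lambda R^{-\frac16}.$$
For $R<1$ we have $\|Z_0\Theta\|^2_{L^2(\Omega_R)}\lesssim\int\eta_1^{7/3}dt\lesssim\delta^{8/3}$, because $\eta_1\le1$. The contribution is then $\lesssim\delta^{4/3}\Lambda R^{1/2}$. Summing over $R$ gives $\iint Z_0\Theta g\lesssim\delta^{4/3}\Lambda$.

We apply this to $g=g_\lambda$ with $\Lambda\sim\lambda^{-1/2}d_\lambda$. By (\ref{G}) we can also apply it to $g=G$ with $\Lambda\sim\delta$. Finally, the bound for $\int\eta_R^3dt$ and (\ref{pw1}) give $\|\Theta\|_{L^6(\Omega_R)}\lesssim\delta^{2/3}\omega(R)^{1/6}$. Hence $\iint Z_1(G_0+\Xi)\Theta\lesssim\delta^3$ by (\ref{Z1}).

\claim{11} $d_\lambda^2\lesssim\lambda\|g_\lambda(0)\|_{L^2}^2+{\mathcal E}_\lambda$, where ${\mathcal E}_\lambda=\iint(\FF+Z_0\Theta+|P_\lambda f_*|)g_\lambda$.

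For $\|g_\lambda\|_\lambda^2$ this follows from Lemma \ref{L4} and Claim 6(b), since $Z_0g_\lambda\le\FF$. For the other part of $d_\lambda^2$ consider $\xi_\pm=\psi_\lambda\pm\partial_r\phi_\lambda$. We have
$$(D_0\mp\partial_r)\xi_\pm=r^{-1}\partial_r\phi_\lambda-\tilde n^2\phi_\lambda+f_2\pm f_1\cdot e_r .$$
Let $R\ge1$. In the region $R/2\le r\le4R$ we have $\tilde n^2\lesssim R^{-2/3}$, and therefore
\begin{equation}
\label{tr}
|(\partial_t\mp\partial_r)(r|\xi_\pm|^2)|\lesssim r\big(R^{-\frac23}\lambda^2g_\lambda^2+\lambda g_\lambda(|f_1|+|f_2|)\big).
\end{equation}

Put $L=R^{2/3}/4$ and divide $I$ into intervals $J$ of length between $L$ and $2L$. If $|I|<L$, take $J=I$. Over such an interval, a ray that meets $\Omega_R$ stays in the region above. We have $W\lesssim(n^2|v|^2+|v|^6)^{2/3}$. So (\ref{flux}) and H\"older's inequality give, along such a ray,
$$\int_JW\,dt\lesssim(\delta^2/R)^{\frac23}L^{\frac13}\lesssim\delta^{\frac43}R^{-\frac49}.$$
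In each $J$ choose a time $t_J$ which minimizes the norm of $\xi_\pm$ in $L^2(B_{4R})$. Then
$$\sum_J\|\xi_\pm(t_J)\|_{L^2(B_{4R})}^2\lesssim(1+R/L)\lambda\|g_\lambda\|_\lambda^2 .$$
On each ray, $\sup_Jr|\xi_\pm|^2$ is at most the value at $t_J$ plus the integral of (\ref{tr}). Integrating over the rays and summing over $J$, we obtain
$$\iint_{\Omega_R}W|\xi_\pm|^2\lesssim\delta^{\frac43}R^{-\frac49}\lambda\big(R^{\frac13}\|g_\lambda\|_\lambda^2+{\mathcal E}_\lambda\big).$$
The resulting factor $R^{-1/9}$ is summable against $R^{1/20}$.

Since $\varphi_\lambda*Z_*\lesssim Z_*$, we have
$$\lambda^2\iint Z_*g_\lambda^2\lesssim\iint Z_*(|\psi_\lambda|^2+|\nabla\phi_\lambda|^2).$$
We have just estimated the main part of this integral. The region $r\le1$, the angular derivative $m\phi_\lambda/r$ and the second summand of $Z_*$ contribute $\lesssim\delta\lambda[g_\lambda]_\lambda^2$, because $\frac{13}{12}-\frac1{20}>1$. Thus $\lambda\iint Z_*g_\lambda^2\lesssim\delta(\|g_\lambda\|_\lambda^2+{\mathcal E}_\lambda)$, which proves the claim.

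\medskip
Claims 7 and 10 and (\ref{low}) give $\sum_\lambda{\mathcal E}_\lambda\lesssim\delta^{7/3}+T_0\delta^2$. By Claims 8, 10 and 11, the three quantities in (\ref{boot}) are now bounded by $C(\vartheta+T_0+\delta^{1/3})\delta^2$. The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Phi_0^k$ be smooth data converging to $\Phi_0$ in $\HH^{1/2}$, and let $\Phi^k$ be the corresponding smooth solutions. Rescale them by (\ref{scal}). At $t=0$, as $N\to\infty$ and uniformly in $k$,
$$\|\nabla v\|_{L^2}+\|p\|_{L^2}+\|Q\|_{L^1}\to0,\qquad\|v\|_{L^4}=O(1),\qquad\|\phi\|_{L^2}=O(N^{\frac12}).$$
Moreover $\|v\|_{L^6}^6\lesssim\|v\|_{L^4}^4\|\nabla v\|_{L^2}^2$. By the first estimate in the proof of Claim 4,
$$\|A^\flat\|_{L^4}\lesssim\|\alpha_r/r\|_{L^{4/3}}\lesssim(\|v\|_{L^4}+\|H\|_{L^4})(\|p\|_{L^2}+\|H\|_{L^2})\to0 .$$
So for every $\delta\le\delta_0$ there is $N$ such that Proposition \ref{P} applies to all $\Phi^k$. In the original variables it states that
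$$\|\Phi^k(t)\|_{\HH^{1/2}}\le C(N),\qquad\|(1-P_{\le N})\Phi^k(t)\|_{\HH^{1/2}}\lesssim\delta\qquad(0\le t\le T_0).$$

Taking $\delta=\delta_0$ gives a bound $D$ for all the $\Phi^k(t)$. Next take $\delta$ small compared with the number $\epsilon$ that belongs to $D$ in Theorem \ref{T1}. That theorem then applies to every $\Phi^k(t)$ with one and the same existence time. After finitely many steps we see that $\Phi^k$ is a Cauchy sequence in $S([0,T_0])$, and its limit solves the system. Since $T_0$ does not depend on the data, the solution is global.

The set $\{\Phi(t):0\le t\le T\}$ is compact in $\HH^{1/2}$. Hence Theorem \ref{T1} applies with fixed $D$ and $N$ to a neighborhood of this set. Finitely many applications give the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) We use the Bona-Smith argument. Let $\Phi^\lambda$ be the smooth solution with data $P_{\le\lambda}\Phi_0$. For large $\lambda$ these solutions are uniformly bounded in $C^0([-T,T],\HH^{1/2})$. We have $\|A\phi\|_{L^2}\lesssim\|\phi\|_{L^4}^2\|\psi\|_{L^2}$ and $\|\phi\|_{L^6}^6\lesssim\|\phi\|_{L^4}^4\|\nabla\phi\|_{L^2}^2$. So conservation of energy gives $\|\Phi^\lambda\|_{L^\infty\HH^1}\lesssim1+\|P_{\le\lambda}\Phi_0\|_{\HH^1}$. With the Lipschitz bound we get
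$$\|P_\lambda\Phi\|_{L^\infty\HH^s}\lesssim\lambda^{s-1}(1+\|P_{\le\lambda}\Phi_0\|_{\HH^1})+\lambda^{s-\frac12}\|(1-P_{\le\lambda})\Phi_0\|_{\HH^{1/2}}.$$
The right hand side is square summable in $\lambda$, with uniformly small tails along any sequence of data that converges in $\HH^s$. Together with continuity in $\HH^{1/2}$ this proves (a).

(b) The normalization multiplies $\Phi$ by $\exp(-i\int_0^tA_0(t',0)dt')$, which depends continuously on $\Phi\in S$ by the estimate in Claim 2. After it, $a$ and $A_0$ at radius $r$ depend only on the values of $\Phi$ in $B_r$.

Take two smooth solutions, and let $y(t)$ be the norm of their difference in $(H^1\times L^2)(B_{R-t})$. Smooth solutions satisfy $|a|+|m\phi|\lesssim r$. Hence in $B_{R-t}$ the difference of the functions $a$ is $O(ry)$. The differences of $A_0$ in $H^1$ and of $U\phi$ in $L^2$ are $O(y)$, locally uniformly for $t<R$. The energy inequality on the cone and Gronwall's lemma show that $y\equiv0$ if $y(0)=0$.

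Rough data are reduced to this case by convolution with radial mollifiers of small support. For data in $H^{1/2}_{loc}\times H^{-1/2}_{loc}$, apply Theorem \ref{T2} after cutting off outside larger and larger balls. The resulting solutions agree on the corresponding cones, so they define a global solution.
\end{proof}

\begin{thebibliography}{999999}
\bibitem[CC]{CC} D. Chae and K. Choe: {\sl Global existence in the Cauchy problem of the relativistic Chern-Simons-Higgs theory}. Nonlinearity 15 (2002), 747-758
\bibitem[CCT]{CCT} M. Christ, J. Colliander and T. Tao: {\sl Ill-posedness for nonlinear Schr\"odinger and wave equations}. arXiv:math/0311048
\bibitem[CKSTT]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao: {\sl Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}. Math. Res. Lett. 9 (2002), 659-682
\bibitem[D1]{D1} B. Dodson: {\sl Global well-posedness for the defocusing, cubic, nonlinear wave equation in three dimensions for radial initial data in $\dot H^s\times\dot H^{s-1}$, $s>\frac12$}. arXiv:1506.06239
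\bibitem[D2]{D2} B. Dodson: {\sl Global well-posedness and scattering for the radial, defocusing, cubic nonlinear wave equation}. arXiv:1809.08284
\bibitem[D3]{D3} B. Dodson: {\sl Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}. Adv. Math. 285 (2015), 1589-1618
\bibitem[HKP]{HKP} J. Hong, Y. Kim and P.Y. Pac: {\sl Multivortex solutions of the abelian Chern-Simons-Higgs theory}. Phys. Rev. Lett. 64 (1990), 2230-2233
\bibitem[H]{H} H. Huh: {\sl Local and global solutions of the Chern-Simons-Higgs system}. J. Funct. Anal. 242 (2007), 526-549
\bibitem[HO]{HO} H. Huh and S.-J. Oh: {\sl Low regularity solutions to the Chern-Simons-Dirac and the Chern-Simons-Higgs equations in the Lorenz gauge}. arXiv:1209.3841
\bibitem[JW]{JW} R. Jackiw and E.J. Weinberg: {\sl Self-dual Chern-Simons vortices}. Phys. Rev. Lett. 64 (1990), 2234-2237
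\bibitem[LS]{LS} B. Liu and P. Smith: {\sl Global wellposedness of the equivariant Chern-Simons-Schr\"odinger equation}. Rev. Mat. Iberoam. 32 (2016), 751-794
\bibitem[MT]{MT} J. Metcalfe and D. Tataru: {\sl Global parametrices and dispersive estimates for variable coefficient wave equations}. Math. Ann. 353 (2012), 1183-1237
\bibitem[N]{N} K. Nakanishi: {\sl Energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}. J. Funct. Anal. 169 (1999), 201-225
\bibitem[O]{O} S.-J. Oh: {\sl Finite energy global well-posedness of the Chern-Simons-Higgs equations in the Coulomb gauge}. arXiv:1310.3955
\bibitem[P]{P} H. Pecher: {\sl Global well-posedness in energy space for the Chern-Simons-Higgs system in temporal gauge}. arXiv:1502.06228
\bibitem[P1]{P1} H. Pecher: {\sl The Chern-Simons-Higgs and the Chern-Simons-Dirac equations in Fourier-Lebesgue spaces}. arXiv:1811.08791
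\bibitem[ST]{ST} S. Selberg and A. Tesfahun: {\sl Global well-posedness of the Chern-Simons-Higgs equations with finite energy}. Discrete Contin. Dyn. Syst. 33 (2013), 2531-2546
\end{thebibliography}
\end{document}
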